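\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cQ{\mathcal Q}
\def\PG{{\rm PG}}
\def\PGL{{\rm PGL}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}

\begin{document}

\title{On the line orbits of the group of a $(q+1)$-arc of $\PG(3,q)$, $q$ even: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=2^n\ge 8$, with $q\equiv\xi\pmod 3$, $\xi\in\{\pm1\}$. Ceria and Pavese proved that the stabilizer $G_h\simeq\PGL(2,q)$ of a $(q+1)$-arc of $\PG(3,q)$ has $2q+7+\xi$ orbits on lines, and they found the sizes of these orbits. We give a short proof of their theorem that does not use the Klein correspondence. The arc lies on a hyperbolic quadric, which can be identified with $\PG(1,q)\times\PG(1,q)$ so that $G_h$ acts diagonally. The orbits are then read off from the points in which a line meets this quadric.
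\end{abstract}

\section{Introduction}

Let $q=2^n$ and let $h$ be a positive integer coprime to $n$. In the projective space $\PG(3,q)$, no plane contains four points of the set
\begin{equation}\label{arc}
\cA=\{(1,t,t^{2^h},t^{2^h+1})\mid t\in\F_q\}\cup\{(0,0,0,1)\},
\end{equation}
that is, $\cA$ is a {\em $(q+1)$-arc}. Up to projectivities, every $(q+1)$-arc of $\PG(3,q)$, $q\ge8$ even, has this form, and $h=1$ gives the {\em twisted cubic}. The arc is preserved by a group of projectivities $G_h\simeq\PGL(2,q)$, which is its full stabilizer in $\PGL(4,q)$ when $q\ge8$. We refer to \cite[Chapter 21]{H} for these facts.

The line orbits of the group of a twisted cubic have been studied in connection with pencils of binary cubics \cite{GL} and with Reed--Solomon codes \cite{BPS}. Their number and sizes were predicted by Davydov, Marcugini and Pambianco \cite[Conjecture 8.2]{DMP}; see \cite{DMP2} for a recent account. For $q$ even, Ceria and Pavese \cite[Theorem 4.8]{CP} proved the conjecture and extended it to every $h$. They pass to the Klein quadric, compute the induced action on $\PG(5,q)$, and classify the points and the reguli of a parabolic quadric $\cQ(4,q)$ with the help of two invariant conics and an invariant hypersurface. For $h=1$, most of the line orbits correspond to classes of cubic rational functions, which Mattarei and Pizzato \cite{MP} classified in even characteristic through their ramification. The case of odd $q$ was settled in \cite{KPP,KP} by means of binary quartic forms.

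In this paper we reprove the theorem of Ceria and Pavese, for every $h$, without leaving three-dimensional space; the incidence matrices also studied in \cite{CP} are not considered. In Section~\ref{sec:prelim} we label the points of a hyperbolic quadric $\cQ\supset\cA$ by pairs of points of the projective line. The twist $x\mapsto x^{2^h}$ is absorbed in the labelling, so that $G_h$ acts on both entries in the same way. In Section~\ref{sec:lines} we sort the lines by their intersection with $\cQ$. A secant or external line is then just a quadruple of points of the projective line, and $h$ plays no role. The tangent lines are handled by one diagonal matrix.

The ingredients are not new. The quadric $\cQ$ and its reguli appear in \cite{H,CP}, and the description of $G_h$ below is the standard twisted tensor product representation, see \cite{K}. Intersecting a line with the surface swept out by the tangents to the cubic is the starting point of \cite{KPP}, where it is also noted that this surface is a quadric for $q$ even. The action of $\PGL(2,q)$ on two pairs of real or conjugate points was studied by Hollmann and Xiang \cite{HX}, and it underlies \cite[Lemmas 4.4 and 4.5]{CP}. What we add is the observation that the lines of $\PG(3,q)$ can be described directly by such pairs. No result of these papers is used in the proof.

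\section{Preliminaries}\label{sec:prelim}

Put $\sigma=2^h$, and let $\xi\in\{\pm1\}$ satisfy $q\equiv\xi\pmod3$. Let $U_1,\dots,U_4$ be the standard basis of $\F_q^4$. We write the point $(X_1,X_2,X_3,X_4)$ of $\PG(3,q)$ as a matrix
\[
X=\begin{pmatrix}X_1&X_3\\X_2&X_4\end{pmatrix},
\]
and we let $\cQ$ be the hyperbolic quadric $\det X=0$. Its extension to $\PG(3,q^2)$ is denoted by $\bar\cQ$. The words {\em tangent}, {\em secant} and {\em external} refer to lines of $\PG(3,q)$ having exactly one, two or no points on $\cQ$.

The group $G_h$ consists of the projectivities
\begin{equation}\label{action}
X\longmapsto A\,X\,(A^\sigma)^{T},\qquad A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in{\rm GL}(2,q),
\end{equation}
where $A^\sigma$ is obtained by raising each entry of $A$ to the power $\sigma$. In the coordinates $X_i$ this map has matrix $A^\sigma\otimes A$, which is the matrix $M_{a,b,c,d}$ of \cite[Section 2]{CP}. We take \eqref{action} as the definition of $G_h$, so that what follows also holds for $q=2,4$.

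We identify $\PG(1,q)$ with $\F_q\cup\{\infty\}$, where $x$ stands for the column vector $(1,x)^T$ and $\infty$ for $(0,1)^T$, and similarly for $\PG(1,q^2)$. The matrix $A$ induces the element $g\colon x\mapsto(c+dx)/(a+bx)$ of $\PGL(2,q)$, and we also write $g$ for the map \eqref{action}. Recall that $\PGL(2,q)$ has order $q^3-q$ and is sharply $3$-transitive on $\PG(1,q)$.

For $s,t\in\PG(1,q^2)$, represented by column vectors $u,v$, let $[s,t]$ be the point with matrix $u(v^\sigma)^T$. Thus
\[
[s,t]=(1,\,s,\,t^\sigma,\,st^\sigma)\quad\mbox{for } s,t\ne\infty,\qquad \cA=\{[t,t]\mid t\in\PG(1,q)\},
\]
and the conjugate of $[s,t]$ over $\F_q$ is $[s^q,t^q]$.

\begin{lemma}\label{segre}
The following hold.
\begin{enumerate}
\item[1)] The map $(s,t)\mapsto[s,t]$ is a bijection from $\PG(1,q)^2$ onto $\cQ$, and from $\PG(1,q^2)^2$ onto $\bar\cQ$. Moreover $g[s,t]=[gs,gt]$ for all $g\in\PGL(2,q)$.
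\item[2)] The line joining two distinct points $[s,t]$, $[s',t']$ lies on $\bar\cQ$ if $s=s'$ or $t=t'$. Otherwise it meets $\bar\cQ$ in these two points only.
\end{enumerate}
\end{lemma}
\begin{proof}
A matrix of rank one is a product $uw^T$, with $u$ and $w$ unique up to scalars, and $x\mapsto x^\sigma$ is an automorphism of both $\F_q$ and $\F_{q^2}$. This gives the bijections. The two remaining claims are the identities
\begin{align*}
A\,u(v^\sigma)^T(A^\sigma)^T&=(Au)\big((Av)^\sigma\big)^T,\\
\det(\lambda\,uw^T+\mu\,u'w'^T)&=\lambda\mu\,\det(u,u')\det(w,w').\qedhere
\end{align*}
\end{proof}

In particular $G_h$ acts faithfully on $\cA$ as $\PGL(2,q)$, and we identify the two groups. We also need a classical property of the projective line.

\begin{lemma}\label{swap}
Let $s,s',t,t'$ be four distinct points of $\PG(1,q^2)$, and assume that the conjugation $\varphi\colon x\mapsto x^q$ preserves both $\{s,s'\}$ and $\{t,t'\}$. Then exactly one element of $\PGL(2,q)$ interchanges $s$ with $s'$ and $t$ with $t'$.
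\end{lemma}
\begin{proof}
There is such an element $\tau$ in $\PGL(2,q^2)$: in a coordinate in which $s=0$ and $s'=\infty$, take $x\mapsto tt'/x$. It is unique, because a projectivity is determined by the images of three points. The projectivity $\varphi\tau\varphi^{-1}$ interchanges the same pairs, so it equals $\tau$. Hence $\tau$ preserves $\PG(1,q)$, the set of fixed points of $\varphi$, and therefore $\tau\in\PGL(2,q)$.
\end{proof}

\section{Line orbits}\label{sec:lines}

A line of $\PG(3,q)$ is contained in $\cQ$, or is tangent, secant or external to it, and $G_h$ preserves each of these four classes. We begin with the first two.

\begin{prop}\label{tangent}
The lines contained in $\cQ$ form two $G_h$-orbits of size $q+1$. The tangent lines form
\begin{itemize}
\item one orbit of size $q^2-1$, consisting of the tangents at points of $\cA$;
\item $2+\xi$ orbits of size $(q^3-q)/(2+\xi)$, consisting of tangents at points of $\cQ\setminus\cA$.
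\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{segre}, the lines on $\cQ$ are obtained by fixing either $s$ or $t$ in $[s,t]$, and each of these two families is an orbit of size $q+1$. By the same lemma, $G_h$ has two orbits on the points of $\cQ$. They are $\cA$, which contains $U_1=[0,0]$, and $\cQ\setminus\cA$, which has size $q^2+q$ and contains $U_2=[\infty,0]$. It is therefore enough to find the orbits of the stabilizers of $U_1$ and $U_2$ on the tangents at these points.

The tangent planes to $\cQ$ at $U_1$ and $U_2$ are $X_4=0$ and $X_3=0$. Hence the tangent lines at these points are, respectively,
\[
\langle U_1,\,U_2+mU_3\rangle\qquad\mbox{and}\qquad\langle U_2,\,U_1+mU_4\rangle,\qquad m\in\F_q^*.
\]
The group $D=\{x\mapsto dx\mid d\in\F_q^*\}$ fixes $U_1$ and is the whole stabilizer of $U_2$. It acts on $\PG(3,q)$ through the matrices ${\rm diag}(1,d,d^\sigma,d^{\sigma+1})$, so it multiplies $m$ by $d^{\sigma-1}$ in the first family and by $d^{\sigma+1}$ in the second.

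Since $\gcd(2^h-1,2^n-1)=1$, the group $D$ is transitive on the first family. This gives one $G_h$-orbit, of size $(q+1)(q-1)$.

On the second family $D$ has $e=\gcd(2^h+1,2^n-1)$ orbits of equal size. This gives $e$ orbits of $G_h$, each of size $(q^2+q)(q-1)/e$. Now $e$ divides $\gcd(2^{2h}-1,2^n-1)=2^{\gcd(2,n)}-1$. If $n$ is odd, then $e=1$ and $\xi=-1$. If $n$ is even, then $h$ is odd, so $e=3$ and $\xi=1$. In both cases $e=2+\xi$.
\end{proof}

Secant and external lines can be treated together. Let
\[
\Omega_{1}=\{(s,s')\mid s,s'\in\PG(1,q),\ s\ne s'\},\qquad
\Omega_{-1}=\{(s,s^q)\mid s\in\F_{q^2}\setminus\F_q\}.
\]
For $\eps=\pm1$, the set $\Omega_\eps$ has size $q(q+\eps)$ and $\PGL(2,q)$ is transitive on it. For $\eps=-1$, note that the maps $x\mapsto c+dx$ are already transitive on $\F_{q^2}\setminus\F_q$.

If $(s,s')$ and $(t,t')$ belong to the same set $\Omega_\eps$, then the points $[s,t]$ and $[s',t']$ either lie in $\PG(3,q)$ or are conjugate. So the line joining them is defined over $\F_q$. We regard it as a line of $\PG(3,q)$ and denote it by $\ell(s,s';t,t')$.

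\begin{lemma}\label{quadruples}
The lines $\ell(s,s';t,t')$, with $(s,s'),(t,t')\in\Omega_\eps$, are exactly the secant lines if $\eps=1$, and exactly the external lines if $\eps=-1$. Each of them arises from precisely two quadruples, $(s,s';t,t')$ and $(s',s;t',t)$, and
\[
g\,\ell(s,s';t,t')=\ell(gs,gs';gt,gt')\qquad\mbox{for all } g\in\PGL(2,q).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{segre}, the extension of $\ell(s,s';t,t')$ meets $\bar\cQ$ only in $[s,t]$ and $[s',t']$. So the line is secant for $\eps=1$ and external for $\eps=-1$, and it determines these two points up to order.

Conversely, the extension of a secant or external line meets $\bar\cQ$ in exactly two points $[s,t]$, $[s',t']$. They lie on $\cQ$ in the first case. In the second case they are conjugate, being the zeros of an irreducible binary quadratic form. By Lemma~\ref{segre}~{\em 2)} we have $s\ne s'$ and $t\ne t'$, so both pairs lie in $\Omega_1$, respectively $\Omega_{-1}$. The last formula follows from Lemma~\ref{segre}~{\em 1)}.
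\end{proof}

\begin{prop}\label{secext}
The secant lines $(\eps=1)$, as well as the external lines $(\eps=-1)$, split into the following $G_h$-orbits:
\begin{itemize}
\item $2$ orbits of size $q(q+\eps)/2$;
\item $2$ orbits of size $q^3-q$, for $\eps=1$ only;
\item $q-2$ orbits of size $(q^3-q)/2$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{quadruples}, the number $k=|\{s,s',t,t'\}|\in\{2,3,4\}$ is an invariant of the orbit of $\ell=\ell(s,s';t,t')$.

If $k=2$, then $\ell$ is $\ell(s,s';s,s')$ or $\ell(s,s';s',s)$. Since $G_h$ is transitive on $\Omega_\eps$, each of these two families is an orbit, of size $|\Omega_\eps|/2=q(q+\eps)/2$.

If $k=3$, then $\eps=1$, because two pairs of conjugate points are equal or disjoint. Of the two quadruples defining $\ell$, exactly one begins with the repeated point. Hence $\ell$ can be written in exactly one way as $\ell(x,y;x,z)$ or $\ell(x,y;z,x)$, with $x,y,z$ distinct points of $\PG(1,q)$. By $3$-transitivity, each of these two families is an orbit, of size $q^3-q$.

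If $k=4$, an element of $G_h$ stabilizing $\ell$ either fixes the four points, and so is the identity, or interchanges $s$ with $s'$ and $t$ with $t'$. By Lemma~\ref{swap} the stabilizer has order $2$, so every orbit has size $(q^3-q)/2$. A given pair of $\Omega_\eps$ is disjoint from $(q-\eps)(q-2)$ pairs of $\Omega_\eps$. Thus the number of lines with $k=4$ is
\[
\tfrac12\,q(q+\eps)\cdot(q-\eps)(q-2)=(q-2)\,\frac{q^3-q}{2},
\]
and they form $q-2$ orbits.
\end{proof}

Propositions~\ref{tangent} and \ref{secext} account for all lines, and together they give the theorem of Ceria and Pavese.

\begin{theorem}\label{main}
Let $q=2^n$, $\gcd(n,h)=1$ and $q\equiv\xi\pmod3$, $\xi\in\{\pm1\}$. Under $G_h$, the lines of $\PG(3,q)$ fall into exactly $2q+7+\xi$ orbits, namely
\begin{itemize}
\item $2$ of size $q+1$ (lines on $\cQ$);
\item $1$ of size $q^2-1$ and $2+\xi$ of size $(q^3-q)/(2+\xi)$ (tangent lines);
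\item $2$ of size $q(q+1)/2$ and $2$ of size $q^3-q$ (secant lines);
\item $2$ of size $q(q-1)/2$ (external lines);
\item $2(q-2)$ of size $(q^3-q)/2$ (half of them secant and half external).
\end{itemize}
\end{theorem}

\begin{remark}
For $h=1$, the conjecture in \cite{DMP} concerns the lines that miss $\cA$, lie in no osculating plane, and are neither imaginary chords nor imaginary axes. These are easily located in our list. The osculating plane at $[r,r]$ is the tangent plane to $\cQ$ there, so it contains $[s,t]$ if and only if $s=r$ or $t=r$. Consequently the lines with $k=2$ are the real and imaginary chords and axes. The line $\ell(x,y;x,z)$ meets $\cA$, and $\ell(x,y;z,x)$ lies in an osculating plane. The lines on $\cQ$ and the tangents at points of $\cA$ meet $\cA$ as well.

The remaining lines are those with $k=4$ and the tangents at points off $\cA$. They miss $\cA$. They also lie in no osculating plane, since a line of the osculating plane at $[r,r]$ that misses this point joins two points $[r,t]$ and $[s,r]$, and so is a secant with $k\le3$. Hence the class in question consists of $2q-4$ orbits of size $(q^3-q)/2$ and $2+\xi$ orbits of size $(q^3-q)/(2+\xi)$, as conjectured.
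\end{remark}

\end{document}
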